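\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dG}{d}
\DeclareMathOperator{\ZG}{Z}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\numberwithin{equation}{section}

\begin{document}

\title[On $d$-critical polycyclic groups]{On $d$-critical polycyclic groups and the computation of the number of generators}
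\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is $d$-critical if it needs more than $d$ generators although none of its proper quotients does. We describe the $d$-critical virtually polycyclic groups in terms of \emph{reduced pairs}, and we show that $d$-generation is decidable for such pairs. It follows that the minimum number of generators of a virtually polycyclic group can be computed from a finite presentation, which solves a problem recorded by Kassabov and Nikolov. The method also decides whether a finitely presented group maps onto a given virtually abelian group.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated group $G$, write $\dG(G)$ for the least size of a generating set. Throughout, $d$ is a positive integer.

\begin{definition}
A group $G$ is \emph{$d$-critical} if $\dG(G)>d$ and $\dG(G/N)\leq d$ for every non-trivial normal subgroup $N$ of $G$.
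\end{definition}

The finite groups with this property were determined by Dalla Volta and Lucchini \cite{DVL}. By the maximal condition, a virtually polycyclic group $G$ with $\dG(G)>d$ has a $d$-critical quotient, but possibly only infinite ones. Indeed, let $\dG(\widehat G)$ be the maximum of $\dG$ over the finite quotients of $G$. Linnell and Warhurst \cite{LW} used lattices over orders to prove that
\[
\dG(\widehat G)\leq \dG(G)\leq \dG(\widehat G)+1,
\]
and both values occur. Kassabov and Nikolov \cite{KN} found a simpler proof, together with sufficient conditions for the lower value. When the lower value is attained, $\dG(G)$ is found by listing generating sets and finite quotients in parallel; otherwise this search never ends. Most of the classical decision problems are solvable for virtually polycyclic groups \cite{BCRS}. The following one is recorded in \cite{KN} as open, even for virtually abelian groups, and we know of no later solution.

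\begin{question}\label{q:main}
Is there an algorithm that computes $\dG(G)$ for polycyclic groups $G$?
\end{question}

Our main result is a positive answer.

\begin{theorem}\label{th:main}
There is an algorithm which, given a finite presentation of a virtually polycyclic group $G$, returns $\dG(G)$ and a generating set of that size.
\end{theorem}

Our description of critical groups has a parallel in the work of Lucchini, Sabatini and Stanojkovski \cite{LSS} on a different gap of size one, between a finite group and its Sylow subgroups. They consider groups that are minimal with respect to needing a given number of generators. Modulo the Frattini subgroup, such a group is governed by a module of prescribed rank on which the action is through a character, and the non-triviality of that character forces various obstructions to vanish. A similar picture holds with quotients in place of subgroups, and with finite images in place of Sylow subgroups. We state it using the next notion.

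\begin{definition}\label{def:pair}
A \emph{reduced pair} $(G,A)$ consists of a virtually polycyclic group $G$ and a free abelian normal subgroup $A$, possibly trivial, such that the following hold for some normal subgroup $G_0\supseteq A$ of finite index in $G$:
\begin{enumerate}[label=$(\alph*)$]
\item the quotient $G_0/A$ is free abelian;
\item the $\Q G$-module $\Q\otimes A$ is semisimple;
\item no non-trivial element of $A$ is centralized by $G_0$.
\end{enumerate}
\end{definition}

Thus $G_0$ acts on $\mathbb C\otimes A$ diagonally, through non-trivial characters. In a critical group the multiplicities are prescribed as well.

\begin{theorem}\label{th:structure}
Let $G$ be a $d$-critical virtually polycyclic group. Then $G$ belongs to a reduced pair $(G,A)$. Moreover, $\Q\otimes A$ is free of rank $d-1$ over the image of $\Q G$ in $\End(\Q\otimes A)$.
\end{theorem}

Theorem \ref{th:main} is thereby reduced to a statement on pairs.

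\begin{theorem}\label{th:pairs}
There is an algorithm which, given a reduced pair $(G,A)$ and $d$, decides whether $\dG(G)\leq d$.
\end{theorem}

In Section \ref{sec:layer} we decide whether one given generating tuple of $G/A$ lifts to a generating tuple of $G$. In general there are infinitely many tuples to examine. In Section \ref{sec:final} we show that the answer depends only on the image of the tuple in a computable centre-by-finite quotient of $G/A$, where Nielsen transformations leave finitely many cases. The arithmetic input is the cancellation theorem of Jacobinski and the algorithms of Grunewald and Segal, both recalled in Section \ref{sec:lattices}.

The first of these two steps is not restricted to maps from free groups. Friedl and L\"oh \cite{FL} showed that the existence of an epimorphism from a finitely presented group is decidable if the target is virtually cyclic, or the direct product of an abelian group and a finite group. They left the case of general virtually abelian targets open. For nilpotent targets the problem is undecidable, by a theorem of Remeslennikov \cite{Rem}.

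\begin{theorem}\label{th:epi}
There is an algorithm which, given finite presentations of a group $E$ and of a virtually abelian group $G$, decides whether $E$ maps onto $G$.
\end{theorem}

Our algorithms contain exhaustive searches, and we have no estimate for their running time.

\begin{question}
What is the complexity of computing $\dG(G)$ from a polycyclic presentation?
\end{question}

\noindent\textbf{Notation.}
Modules are finitely generated left modules, and abelian normal subgroups are written additively when they are regarded as modules. We write
\begin{itemize}
\item $\ZG(G)$, $G'$ and $\Phi(G)$ for the centre, the derived subgroup and the Frattini subgroup of $G$;
\item $X_\Q$ for $\Q\otimes X$, and $\Z_p$ for the $p$-adic integers;
\item $F_d$ for the free group of rank $d$.
\end{itemize}
A map $\varphi\colon X\to M$ is \emph{onto modulo $n$} if $\varphi(X)+nM=M$. Groups are given by finite presentations and subgroups by generators. For virtually polycyclic groups we use freely that one can test membership, normality and finiteness of the index, and compute normal closures and presentations of subgroups; see \cite{BCRS}.

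\section{Critical groups and reduced pairs}

In this section we obtain reduced pairs from critical groups, and we express generation as a property of module homomorphisms.

\subsection{Groups with trivial Frattini subgroup}

A normal subgroup $N$ of a virtually polycyclic group $G$ lies in $\Phi(G)$ exactly when $HN=G$ implies $H=G$. Hence $\dG(G/\Phi(G))=\dG(G)$, and $\Phi(G)=1$ if $G$ is $d$-critical. The first step of the next proof is also used in \cite{KN}.

\begin{proposition}\label{prop:frattini}
A virtually polycyclic group $G$ with $\Phi(G)=1$ belongs to a reduced pair.
\end{proposition}

\begin{proof}
By Mal'cev's theorem \cite[Ch.~2]{Segal}, there is a nilpotent normal subgroup $F$ with $G/F$ virtually abelian. If $HF'=G$, then $F=(H\cap F)F'$, so $F\subseteq H$ by nilpotency, and $H=G$. Thus $F'=1$. Let $A_0$ be a torsion-free characteristic subgroup of finite index in $F$. The group $G/A_0$ is residually finite and $F/A_0$ is finite, so $G/A_0$ is virtually abelian.

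Let $\mathfrak n$ be a nilpotent ideal of the image of $\Z G$ in $\End(A_0)$, and suppose that $H(\mathfrak nA_0)=G$. Then $H\cap A_0$ is a submodule and $A_0=(H\cap A_0)+\mathfrak nA_0$. Iterating gives $A_0\subseteq H$, so $H=G$. Therefore $\mathfrak nA_0\subseteq\Phi(G)$ and $\mathfrak n=0$. It follows that $V=(A_0)_\Q$ is semisimple.

Write $V=V_0\oplus V_1$, where $V_0$ is the sum of the simple submodules on which $G$ has finite image and $V_1$ is the sum of the others. Put $A=A_0\cap V_1$. Choose a normal subgroup $G_0\supseteq A_0$ of finite index that acts trivially on $V_0$ and has $G_0/A_0$ abelian. Then $N=G_0'\cap V_0$ is normal in $G$ and contained in $\ZG(G_0)$. If $HN=G$, then $G_0=(H\cap G_0)N$, whence $N\subseteq G_0'=(H\cap G_0)'$ and $H=G$. So $N=1$. As $V_0$ and $V_1$ have no common constituent, we get $G_0'\subseteq A$.

After shrinking $G_0$, we may assume that $G_0\supseteq A$ and that $G_0/A$ is free abelian. The vectors of $V_1$ fixed by $G_0$ form a submodule on which $G$ has finite image, so they are zero.
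\end{proof}

\subsection{Derivations}\label{sec:der}

Let $A$ be a finitely generated free abelian normal subgroup of a finitely presented group $G$. Put $Q=G/A$, let $\Lambda$ be the image of $\Z Q$ in $\End(A)$, and let $B=\Lambda_\Q$.

Let $E$ be a finitely presented group with a homomorphism to $Q$, and let $I_E$ be its augmentation ideal. Define
\[
M(E)=\Lambda\otimes_{\Z E}I_E,\qquad \delta(x)=1\otimes(x-1)\quad(x\in E).
\]
Then $\delta(xy)=\delta(x)+x\delta(y)$, and every derivation from $E$ to a $\Lambda$-module factors uniquely through $\delta$. The module $M(E)$ is generated by the images of the generators of $E$, and its relations are the Fox derivatives of the relators. In particular it is computable, and $M(F_d)=\Lambda^d$. A homomorphism $f\colon E\to G$ induces a map $f_*\colon M(E)\to M(G)$.

The restriction of $\delta$ to $A$ is a $\Lambda$-homomorphism $\iota$, and the universal property gives an exact sequence
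\begin{equation}\label{eq:exact}
A\xrightarrow{\ \iota\ }M(G)\xrightarrow{\ \pi\ }M(Q)\longrightarrow 0.
\end{equation}
The next lemma is a version of the classical link between generators and augmentation ideals; compare \cite{Gru}.

\begin{lemma}\label{lem:linear}
Let $f\colon E\to G$ be a homomorphism with $f(E)A=G$. Then the following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $f$ is onto if and only if $f_*$ is onto;
\item as $f'$ runs over the homomorphisms $E\to G$ that agree with $f$ modulo $A$, the map $f'_*$ runs over all $f_*+\iota\psi$ with $\psi\in\Hom_\Lambda(M(E),A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $f$ is onto, so is $f_*$. Otherwise $A_1=f(E)\cap A$ is a proper submodule of $A$. The formula $ah\mapsto a+A_1$, for $a\in A$ and $h\in f(E)$, then defines a non-zero derivation $G\to A/A_1$. The corresponding map $M(G)\to A/A_1$ is non-zero and vanishes on the image of $f_*$.

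(2) The maps $f'$ are given by $f'(x)=D(x)f(x)$, where $D=\psi\delta$ is an arbitrary derivation $E\to A$. Since $A$ acts trivially on $M(G)$, we have $\delta(f'(x))=\iota\psi\delta(x)+\delta(f(x))$.
\end{proof}

For a $d$-tuple $x=(x_1,\dots,x_d)$ in $G$ or in $Q$, let $\partial_x$ be the map from $\Lambda^d$ to $M(G)$ or $M(Q)$ that sends the $j$-th basis vector to $\delta(x_j)$. Taking $E=F_d$ and using \eqref{eq:exact}, we obtain the following.

\begin{corollary}\label{cor:tuple}
A generating $d$-tuple $q$ of $Q$ lifts to a generating $d$-tuple of $G$ if and only if $\partial_q=\pi\varphi$ for some surjection $\varphi\colon\Lambda^d\to M(G)$.
\end{corollary}

\subsection{Actions through characters}

For a reduced pair, the absence of the trivial character determines the rational form of \eqref{eq:exact}.

\begin{lemma}\label{lem:char}
Let $(G,A)$ be a reduced pair. Then $B$ is semisimple and the following hold:
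\begin{enumerate}[label=$(\arabic*)$]
\item the assignment $\delta(x)\mapsto x-1$ defines an isomorphism $M(Q)_\Q\to B$;
\item the map $\iota$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
The algebra $B$ has the faithful semisimple module $A_\Q$, so it is semisimple. Let $Q_0=G_0/A$ and let $\mathfrak a$ be the augmentation ideal of $\Q Q_0$. Since $Q_0$ is normal, $\mathfrak aB$ is a two-sided ideal of $B$. If it were proper, it would annihilate a non-zero submodule of $A_\Q$, against Definition \ref{def:pair}$(c)$. So $\mathfrak aB=B$. By Nakayama's lemma over the commutative ring $\Q Q_0$, some $y\in\mathfrak a$ has image $1$ in $B$.

Let $V$ be a $B$-module. The element $y$ acts on $H^*(Q_0,V)$ as the identity. It also acts as zero, because $Q_0$ is abelian and $y\in\mathfrak a$. Thus $H^*(Q_0,V)=0$, and the Hochschild--Serre spectral sequence gives $H^*(Q,V)=0$.

In degrees $0$ and $1$ this says that every derivation $Q\to V$ is $x\mapsto(x-1)v$ for a unique $v\in V$. Hence the map in (1) induces a bijection $\Hom_B(B,V)\to\Hom_B(M(Q)_\Q,V)$ for every $V$, and so it is an isomorphism. Since $H^2(Q,A_\Q)=0$, the five-term exact sequence extends the inclusion $A\to A_\Q$ to a derivation of $G$. This derivation factors through $\delta$, which proves (2).
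\end{proof}

\section{General results on lattices}\label{sec:lattices}

Throughout this section $B$ is a finite-dimensional semisimple $\Q$-algebra, $\Lambda$ is a $\Z$-order in $B$, and $\Gamma\supseteq\Lambda$ is a maximal order. A \emph{lattice} is a torsion-free module, and $\ell(K)$ is the composition length of $K_\Q$.

\subsection{Maximal orders}

The next lemma collects standard facts from \cite[\S\S10, 18, 21]{Reiner}.

\begin{lemma}\label{lem:max}
The following hold:
\begin{enumerate}[label=$(\arabic*)$]
\item $\Gamma$ is a product of maximal orders in the simple factors of $B$;
\item every $\Gamma$-lattice is projective, and is a direct sum of lattices of length $1$;
\item if $K$ and $P$ are $\Gamma$-lattices with $K_\Q\cong P_\Q$, then $\Z_p\otimes K\cong\Z_p\otimes P$ for all primes $p$.
\end{enumerate}
\end{lemma}

The order $\Gamma$ can be found by a finite search, since every order containing $\Lambda$ lies in the dual of $\Lambda$ for the trace form. The simple factors of $B$ are found by factoring polynomials. One can also recognize the factors that are \emph{totally definite quaternion algebras}: they are those of dimension $4$ over their centre for which the trace to $\Q$ of the reduced norm is positive definite. In an order of such an algebra the central units have finite index among all units; see \cite[Ch.~32]{Voight}.

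We need two deeper results. The first is Jacobinski's cancellation theorem \cite[Thm.~51.24]{CR}.

\begin{theorem}\label{th:jac}
Let $\Omega$ be a $\Z$-order in a semisimple $\Q$-algebra having no totally definite quaternion algebra as a simple factor. If $X$ and $X_0$ are locally free $\Omega$-modules and $X\oplus\Omega^k\cong X_0\oplus\Omega^k$ for some $k$, then $X\cong X_0$.
\end{theorem}

The second is the special case of Algorithms A and B of Grunewald and Segal \cite{GS} that concerns simultaneous conjugacy and centralizers in $\GL_m(\Z)$.

\begin{theorem}\label{th:GS}
Given $\Gamma$-lattices $K$ and $P$, one can decide whether they are isomorphic, find an isomorphism if there is one, and compute a finite generating set of $\Aut_\Gamma(K)$.
\end{theorem}

\subsection{Surjections in a coset}

We begin with an approximation argument of a familiar type, going back to Swan \cite{Swan}. The lifting theorem of \cite{KN} is in the same spirit.

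\begin{lemma}\label{lem:approx}
Assume that $B$ is simple, and let $K$ and $P$ be $\Gamma$-lattices with $\ell(K)>\ell(P)$. If $\theta\colon K\to P$ is onto modulo $n\geq1$, then $\theta+n\Hom_\Gamma(K,P)$ contains a surjection.
\end{lemma}

\begin{proof}
We use induction on $\ell(P)$, the case $P=0$ being trivial. Write $P=P_1\oplus P_2$ and $K=K_1\oplus K_2$ with $\ell(P_1)=\ell(K_1)=1$, so that $K_2\neq0$. Let $\theta_1,\theta_2$ be the components of $\theta$ in $P_1,P_2$. All the changes below are by $n$ times a homomorphism.

We may assume that $\theta_1(K_1)\neq0$, so that $P_1/\theta_1(K_1)$ is finite. Let $S$ be the set of primes dividing its order and not dividing $n$. By Lemma \ref{lem:max}, for each $p\in S$ some map $K_2\to P_1$ is onto modulo $p$. By the Chinese remainder theorem we can change $\theta_1$ on $K_2$ so that it is onto modulo every $p\in S$. Then $\theta_1$ is onto modulo every prime, hence onto.

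Now $K=\ker\theta_1\oplus K_3$, where $\theta_1$ maps $K_3$ isomorphically to $P_1$. Since $\theta$ is onto modulo $n$, so is the restriction $\ker\theta_1\to P_2$ of $\theta_2$. By induction we can change this restriction to a surjection, leaving $\theta_2$ unchanged on $K_3$. Then $\theta$ is onto.
\end{proof}

\begin{corollary}\label{cor:coset}
Given $\Gamma$-lattices $K,P$, a map $\theta\colon K\to P$ and $n\geq1$, one can decide whether $\theta+n\Hom_\Gamma(K,P)$ contains a surjection.
\end{corollary}

\begin{proof}
The problem splits over the simple factors, so let $B$ be simple. Lengths can then be compared through $\Z$-ranks. If $\ell(K)<\ell(P)$, there is no surjection. If $\ell(K)>\ell(P)$, Lemma \ref{lem:approx} shows that there is one exactly when $\theta$ is onto modulo $n$.

If $\ell(K)=\ell(P)$, the surjections are the isomorphisms. By Theorem \ref{th:GS} we either learn that there are none, or we find one, say $\sigma$, together with generators of $\Aut_\Gamma(K)$. In the latter case we list the image of $\sigma\Aut_\Gamma(K)$ in the finite group $\Hom_\Gamma(K,P)/n\Hom_\Gamma(K,P)$ and look for $\theta$.
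\end{proof}

For a $\Lambda$-module $X$, let $\wt X$ be the $\Gamma$-lattice spanned by the image of $X$ in $X_\Q$. A $\Lambda$-homomorphism $\varphi\colon X\to M$ induces $\wt\varphi\colon\wt X\to\wt M$. Call an integer $c>1$ a \emph{conductor} for $M$ if $c\Gamma\subseteq\Lambda$ and $c$ annihilates the torsion subgroup of $M$.

\begin{lemma}\label{lem:onto}
Let $\varphi\colon X\to M$ be a $\Lambda$-homomorphism, $c$ a conductor for $M$, and $W$ a $B$-submodule of $M_\Q$. Put $P=\wt M\cap W$ and $K=\wt\varphi^{\,-1}(P)$. Then $K$ is a direct summand of $\wt X$, and $\varphi$ is onto if and only if the following hold:
\begin{enumerate}[label=$(\alph*)$]
\item $\varphi$ is onto modulo $c$;
\item the induced map $\wt X\to\wt M/P$ is onto;
\item $\wt\varphi(K)=P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module $\wt X/K$ embeds in $M_\Q/W$. So it is a lattice, hence projective, and $K$ is a summand. Conditions $(b)$ and $(c)$ together say that $\wt\varphi$ is onto, so all three conditions are necessary. Conversely, assume that they hold and let $C$ be the cokernel of $\varphi$. By $(a)$, the group $C$ is finite of order prime to $c$. We have $\Lambda[1/c]=\Gamma[1/c]$ and $M[1/c]=\wt M[1/c]$, so the surjectivity of $\wt\varphi$ gives $C[1/c]=0$. Hence $C=0$.
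\end{proof}

\begin{proposition}\label{prop:decide}
Given $\Lambda$-homomorphisms $\varphi\colon X\to M$ and $\iota\colon A\to M$, one can decide whether $\varphi+\iota\psi$ is onto for some $\psi\in\Hom_\Lambda(X,A)$.
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:onto} to the maps $\varphi+\iota\psi$, with $W$ the image of $A_\Q$ and with a fixed conductor $c$. Neither $K$ nor condition $(b)$ depends on $\psi$. If $(b)$ fails, the answer is negative, so assume that it holds.

Let $\mathcal H=\Hom_\Lambda(X,A)$, a computable finitely generated abelian group, and define
\[
\rho\colon\mathcal H\longrightarrow\Hom_\Gamma(K,P),\qquad \psi\longmapsto\wt{\iota\psi}|_K .
\]
As $B$ is semisimple, every $B$-homomorphism $K_\Q\to W$ extends to $X_\Q$ and lifts to $A_\Q$. So $\rho$ has finite cokernel, and we can find $n\geq1$ with $n\Hom_\Gamma(K,P)\subseteq\rho(c\mathcal H)$.

Condition $(a)$ depends only on the class of $\psi$ in the finite group $\mathcal H/c\mathcal H$. Consequently the maps $\wt\varphi|_K+\rho(\psi)$, for those $\psi$ that satisfy $(a)$, form a computable finite union of cosets of $n\Hom_\Gamma(K,P)$. By $(c)$, we have to decide whether one of these cosets contains a surjection. This is done by Corollary \ref{cor:coset}.
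\end{proof}

\subsection{Congruent surjections}

The next lemma is a form of cancellation that preserves congruences. We derive it from Theorem \ref{th:jac} by the standard device of doubling a ring along an ideal.

\begin{lemma}\label{lem:congruent}
Assume that $B$ is simple and is not a totally definite quaternion algebra. Let $J$ be a $\Gamma$-lattice with $J_\Q\cong B$, and let $\partial,\partial'\colon\Gamma^d\to J$ be surjections that are congruent modulo $nJ$, where $n\geq1$. Then $\partial'=\partial\alpha$ for some automorphism $\alpha$ of $\Gamma^d$ that is the identity modulo $n$.
\end{lemma}

\begin{proof}
All congruences are modulo $n$. Choose sections $s$ of $\partial$ and $t$ of $\partial'$. Then $\partial's=1+n\beta$ with $\beta\in\End_\Gamma(J)$, and $s'=s-nt\beta$ is a section of $\partial'$ with $s'\equiv s$. The maps $e=1-s\partial$ and $e'=1-s'\partial'$ are congruent projections of $\Gamma^d$ onto $K=\ker\partial$ and $K'=\ker\partial'$.

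Consider the order $\Omega$ in $B\times B$ and the $\Omega$-module $Y$ given by
\[
\Omega=\{(a,b)\in\Gamma\times\Gamma\mid a\equiv b\},\qquad
Y=\{(j,j')\in J\times J\mid j\equiv j'\}.
\]
By Lemma \ref{lem:max}(3), $Y$ is locally free of rank $1$. The maps $(\partial,\partial')$ and $(\partial,\partial)$ from $\Omega^d$ to $Y$ have sections $(s,s')$ and $(s,s)$, and their kernels are
\[
X=\{(x,x')\in K\times K'\mid x\equiv x'\},\qquad
X_0=\{(x,x')\in K\times K\mid x\equiv x'\}.
\]
Thus $X\oplus Y\cong\Omega^d\cong X_0\oplus Y$. By the Krull--Schmidt theorem over $\Z_p\otimes\Omega$, both $X$ and $X_0$ are locally free. Moreover,
\[
X\oplus\Omega^d\cong X\oplus X_0\oplus Y\cong X_0\oplus\Omega^d,
\]
so Theorem \ref{th:jac} provides an isomorphism $X\to X_0$.

The two projections of $X$ are $K$ and $K'$, because $X$ contains $(x,e'x)$ and $(ex',x')$ for all $x\in K$ and $x'\in K'$. Both projections of $X_0$ are $K$. After tensoring with $\Q$ our isomorphism is $(B\times B)$-linear, so it is given by a pair of isomorphisms $\gamma_1\colon K\to K$ and $\gamma_2\colon K'\to K$. For $(x,x')\in X$ we have
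\[
\gamma_1x-\gamma_2x'\in K\cap n\Gamma^d=nK .
\]
Hence $\gamma=\gamma_1^{-1}\gamma_2$ satisfies $\gamma x'\equiv x\equiv x'$.

Finally, $\alpha=s\partial'+\gamma e'$ maps $s'J\oplus K'$ isomorphically to $sJ\oplus K$. It satisfies $\partial\alpha=\partial'$ and $\alpha\equiv s\partial+e=1$.
\end{proof}

\section{The structure of critical pairs}

We can now determine the multiplicities in a critical group. If a constituent occurred too often, a proper quotient would need more than $d$ generators. If it occurred too rarely, generators of a proper quotient could be lifted.

\begin{proof}[Proof of Theorem \ref{th:structure}]
Proposition \ref{prop:frattini} gives a reduced pair $(G,A)$, and we may assume that $A\neq1$. Use the notation of Section \ref{sec:der}, and fix a maximal order $\Gamma\supseteq\Lambda$ and a conductor $c$ for $M=M(G)$. Let $W$ be the image of $A_\Q$ in $M_\Q$ and put $P=\wt M\cap W$. By Lemma \ref{lem:char} and \eqref{eq:exact}, we have $P_\Q\cong A_\Q$ and $M_\Q/W\cong B$. Choose a multiple $m>0$ of $c$ such that $mP$ lies in the image of $\iota(cA)$ in $M_\Q$.

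Fix a simple factor $B_i$ of $B$ and denote the corresponding components by the subscript $i$. The normal subgroup $N=m(A\cap(A_\Q)_i)$ is non-trivial, so some $d$-tuple $g$ generates $G$ modulo $N$. For $\varphi=\partial_g$ this gives $M=\varphi(\Lambda^d)+\iota(N)$. Hence conditions $(a)$ and $(b)$ of Lemma \ref{lem:onto} hold. With $K=\wt\varphi^{\,-1}(P)$ and $\theta=\wt\varphi|_K$, we also have
\[
K_\Q\cong B^{d-1},\qquad \theta(K)+mP_i=P .
\]
Thus $\theta(K_j)=P_j$ for $j\neq i$, and $K_i\to P_i$ is onto modulo $m$. Since $m>1$, this implies $\ell(P_i)\leq\ell(K_i)$.

Suppose that the inequality is strict. By Lemma \ref{lem:approx}, the map $\theta+m\eta$ is onto for some $\eta\colon K\to P_i$. Extend $\eta$ to $\Gamma^d$, of which $K$ is a summand. By the choice of $m$, there is $\psi\colon\Lambda^d\to A$ such that $c\iota\psi$ induces $m\eta$. Then $\varphi+c\iota\psi$ is onto by Lemma \ref{lem:onto}, and Lemma \ref{lem:linear} gives $\dG(G)\leq d$, a contradiction. So $\ell(P_i)=\ell(K_i)$ for every $i$, that is, $A_\Q\cong B^{d-1}$.
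\end{proof}

\begin{remark}
Critical groups with $A\neq1$ exist. Let $u=3+\sqrt{10}$, a unit of the Dedekind domain $\Z[u]=\Z[\sqrt{10}]$, and let $A=(2,\sqrt{10})$. This ideal is not principal, as $x^2-10y^2=\pm2$ has no solution modulo $5$. Put $G=A\rtimes\gen u$. A generating pair of $G$ would be Nielsen equivalent to a pair $(a,bu)$ with $a,b\in A$, and then $a$ would generate the ideal $A$. So $\dG(G)>2$. Every non-trivial normal subgroup of $G$ meets $A$ non-trivially, and every proper quotient of the module $A$ is cyclic. Hence $G$ is $2$-critical.
\end{remark}

\section{Lifting through one abelian layer}\label{sec:layer}

In this section we apply Proposition \ref{prop:decide} to groups. This already settles Question \ref{q:main} in the virtually abelian case.

\begin{proposition}\label{prop:lift}
Let $G$ be virtually polycyclic and let $A$ be a free abelian normal subgroup such that $A_\Q$ is a semisimple $\Q G$-module. Given a finitely presented group $E$ and an epimorphism $E\to G/A$, one can decide whether it lifts to an epimorphism $E\to G$, and find such a lift if there is one.
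\end{proposition}

\begin{proof}
Choose preimages $g_j\in G$ of the images of the generators of $E$. The requirement that elements $a_jg_j$, with $a_j\in A$, satisfy the relations of $E$ is a finite system of linear equations over $\Z$ in the $a_j$. So we can decide whether there is a lift $f\colon E\to G$, not necessarily surjective, and find one if so.

Assume that $f$ exists. By Lemma \ref{lem:linear}, there is a surjective lift if and only if $f_*+\iota\psi$ is onto for some $\psi\in\Hom_\Lambda(M(E),A)$. The algebra $B$ is semisimple, so Proposition \ref{prop:decide} decides this. If the answer is positive, we enumerate the lifts and test each one for surjectivity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:epi}]
By enumerating the normal subgroups of finite index in $G$, find one, say $A$, that is free abelian. The module $A_\Q$ is semisimple by Maschke's theorem. List the finitely many epimorphisms $E\to G/A$, and apply Proposition \ref{prop:lift} to each of them.
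\end{proof}

\section{Generation of reduced pairs}\label{sec:final}

Let $(G,A)$ be a reduced pair. We keep the notation of Section \ref{sec:der}, and we fix a maximal order $\Gamma\supseteq\Lambda$ and a conductor $c$ for $M(Q)$. A subgroup $G_0$ as in Definition \ref{def:pair} can be found by enumeration; put $Q_0=G_0/A$.

\subsection{A centre-by-finite quotient}

Let $Q_1=\{x^k\mid x\in Q_0\}$, where $k\geq1$ is chosen so that the following hold:
\begin{enumerate}[label=(\roman*)]
\item $\delta(x)\in c^2M(Q)$ for all $x\in Q_1$;
\item $Q_1$ has central image in each simple factor of $B$ that is a totally definite quaternion algebra.
\end{enumerate}
Each condition says that $Q_1$ lies in a certain subgroup of finite index in $Q$. For (i), this subgroup is the kernel of a derivation to a finite module. For (ii), finiteness of the index follows from the fact on units recalled in Section \ref{sec:lattices}. So $k$ exists, and it can be found by testing the conditions on generators. Define
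\[
U=[Q_1,Q],\qquad R=Q/U .
\]
Then $U\subseteq Q_1$, and $Q_1/U$ is a central subgroup of finite index in $R$.

\begin{proposition}\label{prop:constant}
Let $q$ and $q'$ be generating $d$-tuples of $Q$ with the same image in $R$. Then $q$ lifts to a generating tuple of $G$ if and only if $q'$ does.
\end{proposition}

\begin{proof}
Write $q'_j=q_ju_j$ with $u_j\in U$. Since $\delta(q'_j)=\delta(q_j)+q_j\delta(u_j)$, condition (i) shows that $\partial_q$ and $\partial_{q'}$ are congruent modulo $c^2M(Q)$. They induce surjections $\partial$ and $\partial'$ from $\Gamma^d$ to $J=\wt{M(Q)}$, congruent modulo $c^2J$. By Lemma \ref{lem:char} we may identify $J_\Q$ with $B$ in such a way that $\delta(x)$ becomes $x-1$.

Consider a simple factor of $B$. If it is a totally definite quaternion algebra, then $U$ has trivial image in it by (ii). The components of $\partial$ and $\partial'$ in this factor are therefore equal. In every other factor we can apply Lemma \ref{lem:congruent}. Putting the factors together, we obtain an automorphism $\alpha$ of $\Gamma^d$ with
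\[
\partial'=\partial\alpha,\qquad \alpha\equiv1\pmod{c^2}.
\]

Both $\alpha-1$ and $\alpha^{-1}-1$ take values in $c^2\Gamma^d\subseteq c\Lambda^d$. So $\alpha$ restricts to an automorphism of $\Lambda^d$, and the map $\partial_q\alpha-\partial_{q'}$ takes values in $cM(Q)$. Its values are also torsion elements, as it vanishes rationally. Since $c$ annihilates the torsion subgroup of $M(Q)$, the group $cM(Q)$ is torsion-free. We conclude that $\partial_{q'}=\partial_q\alpha$.

If $\varphi\colon\Lambda^d\to M(G)$ is a surjection with $\pi\varphi=\partial_q$, then $\varphi\alpha$ is a surjection with $\pi\varphi\alpha=\partial_{q'}$. Corollary \ref{cor:tuple} and symmetry finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:pairs}]
By Schur's theorem $R'$ is finite. Hence the preimage $T$ in $R$ of the torsion subgroup of $R/R'$ is finite and computable, and $R/T$ is free abelian. If its rank exceeds $d$, then $\dG(G)>d$. Otherwise fix a generating $d$-tuple $\varepsilon$ of $R/T$, and let $\mathcal R$ be the set of generating $d$-tuples of $R$ lying over $\varepsilon$. This set is finite and can be listed.

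The group $\GL_d(\Z)$ is transitive on the generating $d$-tuples of $R/T$, and $\Aut(F_d)$ maps onto $\GL_d(\Z)$. So $\dG(G)\leq d$ if and only if some member of $\mathcal R$ lifts to a generating tuple of $G$.

Let $r\in\mathcal R$. The group $U$ is free abelian and $Q$ acts on it through the finite group $Q/Q_0$, so $U_\Q$ is semisimple. By Proposition \ref{prop:lift} with $E=F_d$, we can decide whether $r$ lifts to a generating tuple of $Q$. If it does not, then it does not lift to a generating tuple of $G$ either. If it does, we find one such lift $q$. By Proposition \ref{prop:constant}, the tuple $r$ lifts to a generating tuple of $G$ if and only if this particular $q$ does. A second application of Proposition \ref{prop:lift}, now to $G$ and $A$, decides this.
\end{proof}

\subsection{The computation of $\dG(G)$}

\begin{proof}[Proof of Theorem \ref{th:main}]
Now let $G$ be any virtually polycyclic group. We can test whether $G$ is trivial, so assume that it is not. For a given $d$, run the following two searches in parallel.

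The first search enumerates the $d$-tuples of $G$ and stops when it finds one that generates $G$.

The second search enumerates the chains $N\subseteq A\subseteq G_0$ of normal subgroups with $G_0$ of finite index. For each chain it tests whether $(G/N,A/N)$, together with $G_0/N$, satisfies Definition \ref{def:pair}. This test is effective. Whether a group is free abelian is read off from the word problem and a presentation, condition $(b)$ is the non-degeneracy of the trace form of $B$, and condition $(c)$ is linear algebra. When the pair is reduced, the search applies Theorem \ref{th:pairs}, and it stops if $\dG(G/N)>d$.

If $\dG(G)\leq d$, only the first search stops. If $\dG(G)>d$, then $G$ has a $d$-critical quotient, which belongs to a reduced pair by Theorem \ref{th:structure}. In this case only the second search stops. Running the procedure for $d=1,2,\dots$, we obtain $\dG(G)$ and a generating set of that size.
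\end{proof}

\end{document}
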